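\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Oi}{\Omega_{\mathrm{int}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{Early kinetic decoupling in coscattering:\\ a closed formula for the relic density correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
When coscattering sets the dark matter abundance, the momentum-integrated Boltzmann equations can be wrong by a factor of order one, which is normally found by evolving all momentum modes numerically. We derive this factor analytically for the coupled nonlinear system of dark matter and its annihilating partner. In the limit of large $x_d=m/T$ at decoupling, the true relic density equals $R\,\Oi(R\av{\sigma v})$. Here $\Oi$ is the result of the integrated equations as a function of the partner annihilation cross-section, and $R$ is given in closed form by the conversion rate. The formula holds uniformly from coscattering to coannihilation. A contact interaction between degenerate states gives $R=(5e/9)^{3/2}\approx1.86$. We also obtain upper and lower bounds on the relic density which need no expansion. In the singlet-triplet model, kinetic decoupling amounts to a shift of the mixing angle, or of $\mu$ in split supersymmetry. For mass splittings below half the decoupling temperature, the leading-order relative shift is at most $1.21/x_d$.
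\end{abstract}

\section{Introduction}

A dark matter particle $\chi$ need not annihilate in order to be depleted in the early universe. It can instead scatter off the plasma into a slightly heavier state $\psi$, which then annihilates. If the conversions are fast, this is coannihilation \cite{Griest}. If they are the slower of the two steps, one speaks of coscattering \cite{DAgnolo} or conversion-driven freeze-out \cite{Garny}. In the latter case, the reaction which fixes the abundance is often the only one that can thermalize the momenta of $\chi$, so kinetic equilibrium cannot be assumed.

Estimates of the resulting error vary. With $\psi$ held in equilibrium, the momentum-dependent Boltzmann equation can be solved by quadratures; slow particles decouple first, which raises the abundance \cite{DAgnolo,Cheng}. Ref.~\cite{Garny} found an effect of about 10\%. Br\"ummer \cite{Brummer} solved the coupled equations numerically in a model with a fermionic singlet and triplet. He reported differences of up to a factor of a few, and showed that holding $\psi$ in equilibrium is not adequate either. The implementation of coscattering in {\tt micrOMEGAs} \cite{Alguero} treats the same model with integrated equations, and its authors leave the associated uncertainty as an open question. General phase-space solvers are now available \cite{Chatterjee,Shergold}, and the momentum dependence of the conversion rate has been examined as a check on the integrated treatment \cite{Chakraborti}. Analytic estimates of the abundance after a slow freeze-out are also known \cite{Kim,Frumkin}, but they assume that $\chi$ is in kinetic equilibrium. We know of no analytic result for the correction in the coupled system.

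The purpose of this paper is to derive one. We will show that, to leading order in $T/m$ at decoupling, the momentum-dependent equations of \cite{Brummer} give the same relic density as the integrated equations with one rescaled input. The rescaling is explicit. It does not depend on the annihilation cross-section, and $\psi$ may leave equilibrium at any stage. Existing results obtained with integrated equations can therefore be corrected without solving for the distribution function.

We first recall the singlet-triplet model and the Boltzmann equations. We then derive the bounds and the correction formula for a general conversion rate, and evaluate the formula for a relativistic bath. After applying it to the singlet-triplet model and to split supersymmetry, we close with its range of validity and a summary.

\section{The singlet-triplet model and its Boltzmann equations}
\label{sec:model}

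The model of \cite{Bharucha,Brummer} contains a Majorana singlet $\chi$ of mass $m>0$ and an SU(2) triplet $\psi$ of mass $M=m+\Delta$, with $0\le\Delta<m$. Both are odd under a $\mathbb Z_2$ symmetry. The operator $(\lambda/\Lambda)\chi\psi^aH^\dagger\tau^aH$ mixes their neutral components by an angle
\be\label{eq:theta}
\theta=\frac{|\lambda|v^2}{2\Lambda\Delta}\,,\qquad v=174\ {\rm GeV}.
\ee
In split supersymmetry $\chi$ is the bino, $\psi$ is the wino and $\Lambda=|\mu|$.

Conversions are dominated by $W$ exchange with light fermions. Let $\omega$ be the fermion energy in the $\chi$ rest frame, and set $s_1=s-m^2=2m\omega$ and $s_2=s-M^2$. As an integral over the squared momentum transfer $Q$, the cross-section is
\be\label{eq:sigma}
\sigma(\omega)=\frac{\sigma_\infty m_W^2}{2}\int_0^{s_1s_2/s}\frac{{\cal I}\;\dd Q}{(m_W^2+Q)^2}\,,\qquad
{\cal I}=\frac{2s_1s_2-Q(2s-\Delta^2)+Q^2}{s_1^2}\,,
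\ee
with $\sigma_\infty\propto g_2^4\theta^2/m_W^2$. Performing the integral gives Eq.~(21) of \cite{Brummer}.

The equations we study apply to this model and to many others. Let $\Gamma(T,p)$ be the rate at which a $\chi$ of momentum $p$ converts into any $\psi$ state. Let $Y_\chi$ and $Y_\psi$ be the number densities divided by the entropy density $\hat s$, with $Y_\psi$ summed over the multiplet, and let $Y=Y_\chi+Y_\psi$. As in \cite{Garny,Brummer}, we keep $\psi$ in kinetic equilibrium and neglect elastic scattering and annihilation of $\chi$. Then
\be\label{eq:full}
\frac{\dd f}{\dd t}=\Gamma\left(f^\eq\frac{Y_\psi}{Y_\psi^\eq}-f\right),\qquad
\frac{\dd Y}{\dd t}=-\hat s\av{\sigma v}\left(Y_\psi^2-(Y_\psi^\eq)^2\right),
\ee
where $f$ is the $\chi$ distribution at fixed comoving momentum and $f^\eq=e^{-E/T}$. Both species start in equilibrium at a temperature $T_0$. We take the equilibrium abundances to decrease with time, and $aT$ to be smooth and non-decreasing, where $a$ is the scale factor. Every surviving $\psi$ eventually decays into a $\chi$, so the relic density is $\Omega\propto mY(\infty)$.

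With $x=m/T$, we define the decoupling temperature $T_d<T_0$ by $\Gamma(T_d,0)=\dd x/\dd t$. For a constant number of degrees of freedom $g_*$, this is the criterion $\Gamma=xH$ of \cite{Frumkin}. We will use the variables
\be
L\equiv x_d=\frac{m}{T_d}\,,\qquad z=\frac{T_d}{T}\,,\qquad P=\frac pm\,,\qquad b(z,P)=\frac{\Gamma}{\dd x/\dd t}\,,
\ee
so that $\Gamma\,\dd t=Lb\,\dd z$. We write $b_0(z)=b(z,0)$ and $z_0=T_d/T_0$, and normalize $a=1$ at $z=1$. A prime denotes $\dd/\dd z$.

Integrating Eq.~\eqref{eq:full} over momenta gives, exactly,
\be\label{eq:two}
Y_\chi'=-UY_\chi+DY_\psi\,,\qquad Y'=-A\left(Y_\psi^2-(Y_\psi^\eq)^2\right),
\ee
where $A=\hat s\av{\sigma v}\,\dd t/\dd z$ and
\be
U=L\av b_f\,,\qquad D=\frac{\bar U}{w}\,,\qquad \bar U=L\av b_z\,,\qquad w=\frac{Y_\psi^\eq}{Y_\chi^\eq}\,.
\ee
Here $\av\cdot_f$ is the average over the actual distribution, and $\av\cdot_z$ is the equilibrium average at time $z$. The usual integrated equations follow on replacing $U$ by $\bar U$. We call their prediction $\Oi$.

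\section{Coscattering and coannihilation without kinetic equilibrium}
\label{sec:main}

We will use two standard facts. The first is Chebyshev's inequality: reweighting a probability distribution on the line by a non-increasing function cannot raise the mean of a non-decreasing function.

The second is the M\"uller--Kamke comparison theorem \cite{Walter}. Let $F(z,X)$ be a vector field, locally Lipschitz in $X$, such that $F_i$ is non-decreasing in $X_j$ for $j\neq i$. If $X'\le F(z,X)$, $\hat X'\ge F(z,\hat X)$, and initially $X\le\hat X$, all componentwise, then $X\le\hat X$ at all later times. For any given function $U(z)\ge0$, Eq.~\eqref{eq:two} has this property on the physical domain, both in the variables $(Y_\chi,Y_\psi)$ and in the variables $(Y_\chi,Y)$.

Our basic assumption is the following.
\begin{itemize}
\item[(A1)] The rate $b(z,P)$ is non-decreasing in $P$.
\end{itemize}
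This alone gives bounds on the relic density. Along a trajectory $P_u\propto1/a(u)$, the first of Eqs.~\eqref{eq:full} integrates to \cite{Garny,Brummer}
\be\label{eq:duhamel}
f(z)=f^\eq(z_0)\,{\cal E}(z_0,z)+\int_{z_0}^z\dd u\,\frac{Y_\psi(u)}{Y_\psi^\eq(u)}\,Lb(u,P_u)\,f^\eq(u)\,{\cal E}(u,z)\,,
\ee
where ${\cal E}(u,z)=\exp[-L\int_u^zb(\bar z,P_{\bar z})\,\dd\bar z]$. Thus $f$ is a positive superposition of the initial spectrum and the production spectra $bf^\eq$, each multiplied by a non-increasing function of momentum. Applying Chebyshev's inequality to each term gives $U_-\le U\le U_+$, with
\be\label{eq:Upm}
U_-=Lb_0(z)\,,\qquad
U_+=L\sup_{z_0\le u\le z}\frac{\bigl\langle b(u,P)\;b\bigl(z,Pa(u)/a(z)\bigr)\bigr\rangle_u}{\av{b(u,P)}_u}\,.
\ee
Neither function depends on the unknown $Y_\psi$, and $\bar U$ lies between them as well. The comparison theorem in the variables $(Y_\chi,Y)$ now yields
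\be\label{eq:enclosure}
\Omega[U_+]\;\le\;\Omega\;\le\;\Omega[U_-]\,,
\ee
where $\Omega[U_\pm]$ is obtained from the two ordinary differential equations \eqref{eq:two} with $U=U_\pm$ and $D$ unchanged. No expansion has been made.

To obtain $\Omega$ itself we take $L\to\infty$. We keep $T_d$, $T_0$, $\Delta$ and the properties of the bath fixed, and adjust the normalization of $\Gamma$ so that $b_0(1)=1$. In this limit $Y^\eq_{\chi,\psi}=e^{-Lz+o(L)}$, and $w$ tends to a positive continuous function. The symbols $c$ and $C$ will denote positive constants independent of $L$. We make three further assumptions.
\begin{itemize}
\item[(A2)] On bounded intervals of $z$, $b=b_0+\frac12b_1P^2+{\cal O}(P^4)$ uniformly, and $b_0$ and $b_1$ converge uniformly to continuous limits. The limit of $b_0$ is positive, exceeds 1 for $z<1$, and is below 1 for $z>1$. For all $z$ and $P$, $b_0\le\beta(z)$ and $b-b_0\le\beta(z)P^2$, where $\beta$ is a fixed, bounded, integrable function.
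\item[(A3)] Newly produced $\chi$ are non-relativistic: $\av{bP^2}_z/\av b_z\le C/L$ for all $z\ge z_0$.
\item[(A4)] $A=A_0\hat A(z)$, where $\hat A$ converges uniformly on bounded intervals to a positive continuous function. The number $A_0$ is arbitrary, except that $A_0\ge e^{Lz_*}$ for some fixed $z_*>z_0$.
\end{itemize}
The last condition says that $\psi$ annihilations are efficient at the initial time. Appendix~\ref{app:rate} verifies (A1)--(A3) for the singlet-triplet model.

Define
\be\label{eq:R}
I=\int_1^\infty\frac{b_1}{z}\,\dd z\,,\quad
J=\int_1^\infty\frac{b_1}{a^2}\,\dd z\,,\quad
\tau=L\int_1^\infty b_0\,\dd z\,,\quad
R=\left(\frac{e^I}{1+J}\right)^{3/2}.
\ee
The quantity $\tau$ is the optical depth for conversions after decoupling, familiar from \cite{Kim,Frumkin}. Since $b_1\ge0$ and $a\ge z$ for $z\ge1$, we have $I\ge J\ge0$ and hence $R\ge1$. Our main result is that, under (A1)--(A4),
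\be\label{eq:main}
\boxed{\begin{aligned}
\Omega\bigl(\Gamma,\av{\sigma v}\bigr)&=R\;\Oi\bigl(\Gamma,\,R\av{\sigma v}\bigr)\,[1+o(1)]\\
&=\Oi\Bigl(\bigl(1-\tfrac{\log R}{\tau}\bigr)\Gamma,\,\av{\sigma v}\Bigr)\,[1+o(1)]
\end{aligned}}
\ee
as $L\to\infty$, uniformly in $A_0$.

To prove this we compare three systems:
\begin{itemize}
\item[(i)] the full equations;
\item[(ii)] the integrated equations with both equilibrium abundances, and the initial values, multiplied by $R$;
\item[(iii)] the integrated equations with $\Gamma$ multiplied by $1-\log R/\tau$.
\end{itemize}
Dividing the abundances in (ii) by $R$ gives the ordinary integrated equations with $A$ replaced by $RA$. Eq.~\eqref{eq:main} therefore says that the three final abundances agree.

All three systems have the form \eqref{eq:two} with the same $A$. Their coefficients $D$ differ by constant factors $1+{\cal O}(1/L)$. By Eq.~\eqref{eq:Upm}, (A2) and (A3), each satisfies
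\be\label{eq:Ubound}
|U-Lb_0|\le C\beta(z)\qquad\text{for all }z\ge z_0\,.
\ee
In the first four steps below we work on a fixed interval $[z_0,z_1]$, on which the constants may depend. The last step treats $z>z_1$.

\paragraph{Step 1: $\psi$ in equilibrium.}
For each system, let $Y^\lin$ be the $\chi$ abundance obtained by setting $Y_\psi=Y_\psi^\eq$. Apart from the contribution of the initial data,
\be\label{eq:lin}
Y^\lin(z)=\int_{z_0}^z\dd u\;Y_\chi^\eq(u)\,Lb_0(u)\,e^{-L\int_u^zb_0}\,K(u,z)\,,
\ee
where the factor $R$ of system (ii) is included in $K$.

In system (i), Eq.~\eqref{eq:duhamel} gives $K=\av{(b/b_0)\,{\cal E}}_u\,e^{L\int_u^zb_0}$. The equilibrium distribution of $\epsilon=LuP^2/2$ tends to $(2/\sqrt\pi)\sqrt\epsilon\,e^{-\epsilon}$. Moreover $b/b_0=1+{\cal O}(\epsilon/L)$, and
\be
0\le L\int_u^z(b-b_0)\,\dd\bar z=\epsilon\,\frac{a(u)^2}{u}\int_u^z\frac{b_1}{a^2}\,\dd\bar z+{\cal O}(\epsilon^2/L)\,.
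\ee
The average over $\epsilon$ follows by dominated convergence. In the other two systems we use $\bar U=Lb_0+3b_1/(2z)+{\cal O}(1/L)$. Up to terms which vanish uniformly as $L\to\infty$,
\be\label{eq:K}
\begin{split}
K_{\rm(i)}&=\left[1+\frac{a(u)^2}{u}\int_u^z\frac{b_1}{a^2}\,\dd\bar z\right]^{-3/2},\\
K_{\rm(ii)}&=R\,\exp\left[-\frac32\int_u^z\frac{b_1}{\bar z}\,\dd\bar z\right],\\
K_{\rm(iii)}&=\exp\left[-\frac32\int_u^z\frac{b_1}{\bar z}\,\dd\bar z+\frac{L\log R}{\tau}\int_u^zb_0\,\dd\bar z\right].
\end{split}
\ee

The common weight in Eq.~\eqref{eq:lin} is $\exp[-L(u+\int_u^zb_0)+o(L)]$. By (A2) it concentrates at $u=\min(z,1)$, and for $z>z_0$ the initial data are exponentially subleading. Hence
\be\label{eq:S}
Y^\lin(z)=e^{-LS(z)+o(L)}\,,\qquad
S(z)=\begin{cases}z\,,&z\le1\,,\\ 1+\int_1^zb_0\,\dd\bar z\,,&z\ge1\,,\end{cases}
\ee
where $S$ is evaluated with the limit of $b_0$. This function is strictly increasing and bounded, and $S(z)<z$ for $z>1$.

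For $z_1>1$, the ratios of the three $Y^\lin(z_1)$ tend to those of the three $K(1,z_1)$. By the definition of $R$, each $K(1,z_1)$ tends to $(1+J)^{-3/2}$ as $z_1\to\infty$. These ratios therefore tend to 1 if we first take $L\to\infty$ and then $z_1\to\infty$.

\paragraph{Step 2: the departure of $\psi$ from equilibrium.}
The net conversion term evaluated at equilibrium, $UY_\chi^\eq-DY_\psi^\eq$, is ${\cal O}(Y_\chi^\eq)$. The logarithmic derivatives of both equilibrium abundances are $-L+{\cal O}(1)$. For large $L$, the comparison theorem then gives $Y_\chi\ge Y_\chi^\eq$ and $V\equiv Y_\psi-Y_\psi^\eq\ge0$. It follows that
\be
V'\le CLY_\chi-AV^2\le CLY_\chi-L^3V+\frac{L^6}{4A}\,,
\ee
where the second inequality comes from completing the square. Since $Y_\chi'\ge-CLY_\chi$, we have $Y_\chi(u)\le e^{CL(z-u)}Y_\chi(z)$ for $u\le z$. Integrating from $V(z_0)=0$,
\be\label{eq:V}
V\le C\left(\frac{Y_\chi}{L^2}+\frac{L^3}{A_0}\right).
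\ee

Because $V\ge0$, the excess $N=Y_\chi-Y^\lin$ is non-negative. In system (i) this holds mode by mode, by Eq.~\eqref{eq:duhamel}. Therefore
\be
N'\le-(Lb_0-C)N+DV\le-(Lb_0-C)N+C\left(\frac{Y^\lin}{L}+\frac{L^4}{A_0}\right),
\ee
with $C$ enlarged in the last step. Eq.~\eqref{eq:Ubound} also holds for the solution defining $Y^\lin$, so $Y^\lin(u)\,e^{-L\int_u^zb_0}\le CY^\lin(z)$. Integrating once more,
\be\label{eq:N}
0\le Y_\chi-Y^\lin\le C\left(\frac{Y^\lin}{L}+\frac{L^3}{A_0}\right).
\ee

If Eq.~\eqref{eq:main} failed to hold uniformly, it would fail along a sequence on which $L^{-1}\log A_0$ has a limit $\alpha\in(z_0,\infty]$. It is thus enough to consider such sequences. There are two cases.

\paragraph{Step 3: coscattering and the transition, $\alpha\ge S(\infty)$.}
For any fixed $z_1>1$, Eq.~\eqref{eq:S} shows that $1/A_0$ and $Y_\psi^\eq(z_1)$ are exponentially smaller than $Y^\lin(z_1)$. By Eqs.~\eqref{eq:V} and \eqref{eq:N}, both $Y_\chi(z_1)$ and $Y(z_1)$ equal $Y^\lin(z_1)[1+o(1)]$. The conclusion of Step 1 therefore applies to them.

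\paragraph{Step 4: coannihilation, $\alpha<S(\infty)$.}
Define $z_c$ by $S(z_c)=\alpha$, take $z_1>z_c$, and let $\zeta=A_0Y$. For $z<z_c$ we have $\zeta\ge A_0Y^\lin\to\infty$. On compact subsets of $(z_c,z_1]$, the product $A_0Y_\psi^\eq$ is exponentially small, and Step 2 gives $\zeta\le CL^3$.

To improve this bound, set $n=A_0Y_\chi$, $y=A_0Y_\psi$ and $X=n+(1-L^{-1/2})y$. From Eq.~\eqref{eq:two},
\be
X'\le-cy^2-c\sqrt L\,n+C\sqrt L\,y+o(1)\le-c\sqrt L\,X+CL\,.
\ee
The damping removes an initial value of order $L^3$ over any fixed interval. Hence $\zeta={\cal O}(\sqrt L)$ on compact subsets of $(z_c,z_1]$.

The fraction $\phi=Y_\psi/Y$ then obeys
\be
\phi'=U-(U+D)\phi+{\cal O}(\sqrt L)\,.
\ee
Since $U+D\ge cL$ and $U/(U+D)\to w/(1+w)$ uniformly, $\phi$ tends to $w/(1+w)$ on these subsets. Finally,
\be
(1/\zeta)'=\hat A\left[\phi^2-(Y_\psi^\eq/Y)^2\right]
\ee
lies between 0 and $\hat A$ on all of $[z_0,z_1]$. This bounds $1/\zeta$, so $Y_\psi^\eq/Y\to0$ for $z>z_c$. It also shows that a small neighbourhood of $z_c$ contributes arbitrarily little to $1/\zeta$. Therefore
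\be
\frac1{A_0Y(z_1)}=\int_{z_c}^{z_1}\hat A\left(\frac{w}{1+w}\right)^2\dd z+o(1)\,.
\ee
The limits of $A_0Y(z_1)$ and $A_0Y_\chi(z_1)$ are thus positive and the same in all three systems.

\paragraph{Step 5: late times.}
Take any two of the systems and mark the second with a tilde. Let $\lambda_1\ge1$ be the smallest number for which $Y_\chi\le\lambda_1\tilde Y_\chi$ and $Y\le\lambda_1\tilde Y$ at $z_1$. By Steps 3 and 4, $\lambda_1\to1$ when first $L$ and then $z_1$ tend to infinity. Choose a constant $0\le\varepsilon={\cal O}(1/L)$ with $D\le(1+\varepsilon)\tilde D$, and define
\be
\lambda(z)=\lambda_1\exp\int_{z_1}^z\bigl(|U-\tilde U|+\varepsilon\tilde U\bigr)\dd\bar z\,,\qquad
\nu(z)=\int_{z_1}^z\bigl(DY_\psi^\eq+|(Y_\psi^\eq)'|\bigr)\dd\bar z\,.
\ee
Set $\hat Y_\chi=(1+\varepsilon)\lambda\tilde Y_\chi+\nu$ and $\hat Y_\psi=\lambda\tilde Y_\psi$. Differentiating and using $\lambda\le\lambda^2$ gives
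\be
\hat Y_\chi'\ge-U\hat Y_\chi+D\hat Y_\psi+\nu'\,,\qquad
(\hat Y_\chi+\hat Y_\psi)'\ge-A\hat Y_\psi^2+\nu'\,.
\ee

The pair $(Y_\chi,V_+)$, with $V_+=\max(V,0)$, satisfies the opposite inequalities. For the first, use $Y_\psi\le V_++Y_\psi^\eq$. For the second, use $Y_\psi^2-(Y_\psi^\eq)^2\ge V^2$ where $V>0$, and $Y_\chi'\le DY_\psi^\eq$ elsewhere. The comparison theorem gives $Y_\chi+V_+\le\hat Y_\chi+\hat Y_\psi$, and so
\be\label{eq:late}
Y(\infty)\le(1+\varepsilon)\,\lambda(\infty)\,\tilde Y(\infty)+\nu(\infty)\,.
\ee

Now $\nu(\infty)\le e^{-Lz_1+o(L)}$, whereas
\be
\tilde Y(\infty)\ge\tilde Y_\chi(z_1)\,e^{-\int_{z_1}^\infty\tilde U}\ge e^{-LS(\infty)-o(L)}\,.
\ee
For $z_1>S(\infty)$ the last term of Eq.~\eqref{eq:late} is therefore negligible. By Eq.~\eqref{eq:Ubound}, $\lambda(\infty)\le\lambda_1\exp(C\int_{z_1}^\infty\beta)$ with $C$ independent of $z_1$. Taking $L\to\infty$ and then $z_1\to\infty$ gives $\limsup Y(\infty)/\tilde Y(\infty)\le1$. Exchanging the two systems completes the proof of Eq.~\eqref{eq:main}.

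\bigskip
The first line of Eq.~\eqref{eq:main} shows how the correction switches off. Deep in the coscattering phase, $\Oi$ is independent of $\av{\sigma v}$ and the abundance is enhanced by $R$. In the coannihilation phase, $\Oi\propto1/\av{\sigma v}$ up to logarithms and $R$ cancels. In general,
\be\label{eq:between}
1-o(1)\le\Omega/\Oi\le R+o(1)\,.
\ee
The lower bound holds because system (ii) has larger initial values and a larger source than the ordinary integrated system. The upper bound holds because $Y_\psi\ge Y_\psi^\eq$ at all times in the latter, so that $\Oi$ is non-increasing in $\av{\sigma v}$. Each of these statements follows from the comparison theorem.

Note that $R$ does not approach 1 for heavy dark matter. The rate varies only by a fraction of order $1/L$ across the thermal distribution, but it acts over an optical depth of order $L$. A weak momentum dependence of the rate is therefore not enough to justify the integrated equations. On the other hand, if $\Gamma$ is strictly independent of momentum, then $U=\bar U$ and they are exact, however non-thermal $f$ may be.

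\section{Conversions in a relativistic bath}
\label{sec:bath}

We now take $g_*$ constant, so that $a=z$ and $b\propto z\Gamma$. We take the bath particles to be massless, with Maxwell--Boltzmann statistics and number density $n_X$. Boosting their distribution to the rest frame of $\chi$ and integrating over directions gives
\be\label{eq:rho}
\Gamma=n_X\int_0^\infty\dd\omega\,\sigma(\omega)\rho_\eta(\omega)\,,\qquad
\rho_\eta=\frac{\omega\,e^{-\omega\cosh\eta/T}\sinh(\omega\sinh\eta/T)}{T^2\sinh2\eta}\,,
\ee
where $P=\sinh\eta$ and $\int\rho_\eta\,\dd\omega=1$. At small $P$,
\be
\rho_\eta=\frac{\omega^2e^{-\omega/T}}{2T^3}\left[1+\frac{P^2}{2}\left(\frac{\omega^2}{3T^2}-\frac\omega T-1\right)+\ldots\right].
\ee

Let $\xi=\omega/T_d$, and let brackets without a subscript denote the average over $\xi$ with weight $\xi^2\sigma(\xi T_d)e^{-\xi}$. This is the energy distribution of the bath particles which cause conversions at $T_d$. Then
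\be
b_0=z\bigl\langle e^{-\xi(z-1)}\bigr\rangle\,,\qquad
b_1=z\bigl\langle\bigl(\tfrac13\xi^2z^2-\xi z-1\bigr)e^{-\xi(z-1)}\bigr\rangle\,.
\ee
In terms of $F_n(\xi)=e^\xi\int_1^\infty z^{-n}e^{-\xi z}\dd z$, the integrals in Eq.~\eqref{eq:R} become
\be\label{eq:IJ}
I=\frac{\av{\xi-1-4/\xi}}{3}\,,\qquad J=\frac{\av\xi-2}{3}-\av{F_1(\xi)}\,,\qquad\tau=L\av{\xi^{-1}+\xi^{-2}}\,.
\ee
The correction factor is thus fixed by three averages at a single temperature:
\be\label{eq:Rbath}
R=\exp\left(\frac{\av\xi-1}{2}-2\av{\xi^{-1}}\right)\left[\frac{\av\xi+1}{3}-\av{F_1(\xi)}\right]^{-3/2}.
\ee

A constant cross-section gives $I=J=0$ and $R=1$, as it must. For a contact interaction between degenerate states, $\sigma\propto\omega^2$, Eq.~\eqref{eq:rho} gives $b=z^{-4}(1+2P^2)$ exactly. This satisfies (A1)--(A3), and
\be\label{eq:contact}
I=1\,,\qquad J=\frac45\,,\qquad R=\left(\frac{5e}{9}\right)^{3/2}\approx1.86\,,
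\ee
for any mass and coupling.

More generally, a cross-section which rises faster with energy gives a larger correction. To see this, write
\be
\tfrac23\log R=(I-J)+\bigl[J-\log(1+J)\bigr]\,.
\ee
The representation $F_1(\xi)=\int_0^\infty e^{-\xi t}\,\dd t/(1+t)$ implies $-\xi^{-2}\le\dd F_1/\dd\xi\le0$. Hence both $J$ and $I-J$ are averages of increasing functions of $\xi$, while $\tau$ is the average of a decreasing one. The square bracket increases with $J\ge0$. By Chebyshev's inequality, \emph{multiplying $\sigma$ by a non-decreasing function of $\omega$, at fixed $T_d$, cannot lower $R$ or raise $\tau$.}

\section{The mixing angle and split supersymmetry}
\label{sec:susy}

For $m\to\infty$, the cross-section \eqref{eq:sigma} above threshold becomes
\be\label{eq:heavy}
\sigma=\sigma_\infty\left(1-\frac\Delta\omega\right)G\!\left(\frac{4\omega(\omega-\Delta)}{m_W^2}\right),\qquad G(r)=1-\frac{\log(1+r)}{r}\,.
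\ee
Eqs.~\eqref{eq:Rbath} and \eqref{eq:heavy} give $R$ throughout the parameter space of the singlet-triplet model. It depends only on $\delta=\Delta/T_d$ and $m_W/T_d$.

Since $G(r)=\int_0^1\dd t\,rt/(1+rt)$, the function $G$ increases and $G/r$ decreases. By the monotonicity property just derived,
\be
R_-(\delta)\le R\le R_+(\delta)\,,\qquad\tau\ge\tau_+(\delta)\,,
\ee
for any $m_W/T_d$. Here $R_-$ belongs to $\sigma\propto1-\Delta/\omega$, while $R_+$ and $\tau_+$ belong to $\sigma\propto(\omega-\Delta)^2$. The averages needed for $R_-$ are
\be
\av\xi=\delta+\frac{6+2\delta}{2+\delta}\,,\quad\av{\xi^{-1}}=\frac1{2+\delta}\,,\quad\av{F_1}=\frac{2F_4(\delta)+\delta F_3(\delta)}{2+\delta}\,.
\ee
With ${\cal N}=12+6\delta+\delta^2$, those for $R_+$ and $\tau_+$ are
\be
\begin{gathered}
\av\xi=\delta+\frac{60+24\delta+3\delta^2}{\cal N}\,,\qquad\av{\xi^{-1}}=\frac{3+\delta}{\cal N}\,,\qquad\frac{\tau_+}{L}=\frac{4+\delta}{\cal N}\,,\\
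\av{F_1}=\frac{12F_6(\delta)+6\delta F_5(\delta)+\delta^2F_4(\delta)}{\cal N}\,.
\end{gathered}
\ee
Some values are listed in Table~\ref{tab}. The same monotonicity property shows that $R_+$ increases and $\tau_+$ decreases with $\delta$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$\delta=\Delta/T_d$&0&0.5&1&2\\\hline
$R_-$&1&1.16&1.31&1.67\\
$R_+$&1.86&2.04&2.26&2.87\\
$k=L\log R_+/(2\tau_+)$&0.93&1.21&1.55&2.46
\end{tabular}
\caption{The closed-form bounds for the singlet-triplet model, rounded outwards.}
\label{tab}
\end{table}

Suppose that the integrated equations give the observed relic density at a mixing angle $\theta_{\rm int}$, for given $m$ and $M$. Since $\Gamma\propto\theta^2$, the second line of Eq.~\eqref{eq:main} shows that the full equations give the same density, up to a factor $1+o(1)$, at
\be\label{eq:shift}
\theta=\theta_{\rm int}\left(1+\frac{\log R}{2\tau}\right),\qquad0\le\frac{\log R}{2\tau}\le\frac{k(\delta)}{x_d}\,.
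\ee
Here we have dropped terms of order $1/L^2$ in the rescaling of $\Gamma$, which affect no step of the proof. In split supersymmetry $\theta\propto1/|\mu|$ by Eq.~\eqref{eq:theta}. Neglecting the running of the Wilson coefficient over this small interval,
\be
|\mu|=|\mu|_{\rm int}\left(1-\frac{\log R}{2\tau}\right).
\ee

As an illustration, take $m=500$ GeV, $\Delta=10$ GeV and $20\le x_d\le25$, so that $\delta\le0.5$. At leading order, the integrated equations underestimate the abundance by a factor of at most $2.04$. The required $\theta$ and $|\mu|$ move by at most about 6\%. An order-one error in the abundance, as found in \cite{Brummer}, is thus compatible with nearly unchanged contours of constant relic density. Eq.~\eqref{eq:shift} gives the leading displacement of the contours of \cite{Alguero}.

\section{Range of validity}

The bounds \eqref{eq:enclosure} hold at any mass. Eq.~\eqref{eq:main} and its consequences are asymptotic in $x_d$. We have not proved a general rate of convergence, nor compared them with a numerical solution. The size of the next term can be seen in the example \eqref{eq:contact} with $\psi$ held in equilibrium, for which Appendix~\ref{app:next} gives
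\be\label{eq:next}
\frac{\Omega}{\Oi}=\left(\frac{5e}{9}\right)^{3/2}\left[1-\frac{205}{108\,x_d}+{\cal O}(x_d^{-2})\right].
\ee
At $x_d=20$ the second term is just below 10\%.

Our assumptions exclude rates which fall with momentum, such as those of inverse decays alone. They also exclude scattering off bath particles with masses of order $m$, as in the model of \cite{DAgnolo}, and significant elastic scattering of $\chi$.

Eq.~\eqref{eq:main} allows $g_*$ to vary. The numbers in Table~\ref{tab} assume constant $g_*$, Maxwell--Boltzmann statistics and light-fermion scattering only. In the singlet-triplet model, other scattering channels and decays were found to change the abundance by no more than a few percent \cite{Brummer,Alguero}.

\section{Summary}

We have shown that, for dark matter much heavier than its decoupling temperature, early kinetic decoupling changes the relic density through a single number $R$, given by Eq.~\eqref{eq:R}. The momentum-dependent result is recovered from the integrated equations by either of the two rescalings in Eq.~\eqref{eq:main}. This holds in the coscattering phase, in the coannihilation phase and in between, with the freeze-out of the partner included. At finite mass, the relic density lies between the results of two integrated calculations, Eq.~\eqref{eq:enclosure}.

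For a relativistic bath, $R$ follows from three averages of the conversion cross-section, and it grows with the steepness of that cross-section. In the singlet-triplet model, the effect is an explicit increase of the required mixing angle by a fraction of order $1/x_d$. In split supersymmetry, $|\mu|$ decreases by the same fraction.

\appendix

\section{Properties of the singlet-triplet conversion rate}
\label{app:rate}

We verify (A1)--(A3) for the rate \eqref{eq:rho} with the exact cross-section \eqref{eq:sigma} and constant $g_*$.

\paragraph{The cross-section.}
Substituting $Q=t\,s_1s_2/s$ with $0\le t\le1$ gives
\be\label{eq:It}
s_1^2\,{\cal I}=s_1s_2\left[2(1-t)+\frac{t\Delta^2}{s}+\frac{t^2s_1s_2}{s^2}\right]\ge0\,.
\ee
At fixed $Q\le s_1$,
\be
\frac{\partial{\cal I}}{\partial s_1}=\frac{2}{s_1^3}\Bigl[(M^2-m^2)s_1+Q\,(s_1-Q+2m^2-\Delta^2)\Bigr]\ge0\,,
\ee
and ${\cal I}\to2$ as $s_1\to\infty$. The upper limit of the $Q$ integral also grows with $s$. Hence $\sigma$ is non-decreasing and $\sigma\le\sigma_\infty$.

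After the same substitution, the three terms of $s_1^2\sigma/s_2^6$ are proportional to $s_1^2/(s\,s_2^4)$, $s_1^2/(s^2s_2^4)$ and $s_1^3/(s^3s_2^3)$, each multiplied by a decreasing propagator factor. All of them decrease with $s$. Thus $\omega^2\sigma/(\omega-\omega_0)^6$ is non-increasing above the threshold $\omega_0=(M^2-m^2)/(2m)$.

\paragraph{Assumption (A1).}
With $y=\omega\sinh\eta/T$,
\be\label{eq:dlogrho}
\partial_\eta\log\rho_\eta=y\coth y\,\coth\eta-y-2\coth2\eta\,.
\ee
This is convex in $y$, equals $-\tanh\eta<0$ at $y=0$, and tends to $+\infty$ at large $y$. It therefore changes sign exactly once, at some energy $\omega_*$. Since $\int\partial_\eta\rho_\eta\,\dd\omega=0$,
\be
\partial_\eta\Gamma=n_X\int\dd\omega\,\bigl[\sigma(\omega)-\sigma(\omega_*)\bigr]\,\partial_\eta\rho_\eta\ge0\,.
\ee

\paragraph{Assumption (A2).}
The density $\rho_\eta$ is smooth and even in $\eta$. For $|\eta|\le1$ and $j\le4$, the integrals $\int|\partial_\eta^j\rho_\eta|\,\dd\omega$ are bounded independently of $T$. Together with $\sigma\le\sigma_\infty$, Taylor's theorem gives the expansion in (A2), as well as
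\be
\Gamma(T,p)-\Gamma(T,0)\le Cn_X\sigma_\infty P^2\,.
\ee
For $\eta>1$ this bound follows from $\Gamma\le n_X\sigma_\infty$. As $zn_X\propto z^{-2}$, we may take $\beta=Cz^{-2}$. The convergence of $b_0$ and $b_1$ follows from Eq.~\eqref{eq:heavy} by dominated convergence. Finally, $\Gamma(T,0)/n_X$ is non-decreasing in $T$ because $\sigma$ is non-decreasing. Hence $b_0$ and its limit decrease strictly with $z$.

\paragraph{Assumption (A3).}
Using $y\coth y\le1+y$ in Eq.~\eqref{eq:dlogrho} gives $\partial_\eta\log\rho_\eta\le\omega e^{-\eta}/T$. The weight $\sigma\rho_\eta$ equals $(\omega-\omega_0)^6\exp(-\omega e^{-\eta}/T)$ times a non-increasing function of $\omega$. By Chebyshev's inequality, its mean energy is at most $\omega_0+7Te^\eta$. Therefore $\partial_\eta\log\Gamma\le7+\omega_0/T$.

Let an overline denote the average over the production spectrum $p^2\Gamma e^{-E/T}$. The integral of $\partial_p(p^3E\,\Gamma e^{-E/T})$ vanishes, which gives
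\be
\overline{p^2}=T\,\overline{\left(3E+p^2/E+p\,\partial_\eta\log\Gamma\right)}\le3mT+(11T+\omega_0)\bigl(\overline{p^2}\bigr)^{1/2}.
\ee
Thus $(\overline{p^2})^{1/2}\le\sqrt{3mT}+11T+\omega_0$. Since $T\le T_0$ and $\omega_0$ stays bounded, this proves (A3).

\section{The first correction for a contact interaction}
\label{app:next}

Take $b=z^{-4}(1+2P^2)$ and $Y_\psi=Y_\psi^\eq$. A particle produced at time $z$ with $\epsilon=p^2/(2mT)$ has a remaining optical depth $L/(3z^3)+4\epsilon/(5z^4)$. We expand
\be
\frac ET=x+\epsilon-\frac{\epsilon^2}{2x}+\ldots\,,\qquad2\av{P^2}_z=\frac6x+\frac{15}{x^2}+\ldots\,,\qquad x=Lz\,,
\ee
and integrate over $\epsilon$. Up to a common factor, the two final abundances then take the form $\int\dd z\,e^{-L[z+1/(3z^3)]}\,g\,[1+h/L+{\cal O}(L^{-2})]$. With $\kappa=1+4/(5z^4)$,
\be
\begin{aligned}
g_{\rm full}&=z^{-5/2}\kappa^{-3/2}\,,&\qquad h_{\rm full}&=\frac{6}{\kappa z}+\frac{15}{8\kappa^2z}\,,\\
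g_{\rm int}&=z^{-5/2}e^{-3/(2z^4)}\,,&h_{\rm int}&=\frac{63}{8z}-\frac3{z^5}\,.
\end{aligned}
\ee

At its minimum $z=1$, the function $z+1/(3z^3)$ has second and third derivatives $4$ and $-20$. Apart from a term common to both integrals, Laplace's method gives the relative $1/L$ coefficient
\be
h+\tfrac18\left(\ell''+\ell'^2+5\ell'\right)\Big|_{z=1}\,,\qquad\ell=\log g\,.
\ee
For the full equations, $\ell'=1/6$ and $\ell''=-329/54$, and the coefficient is $2815/864$. For the integrated equations, $\ell'=7/2$ and $\ell''=-55/2$, and it is $165/32$. The difference is $-205/108$, and $g_{\rm full}(1)/g_{\rm int}(1)=(5e/9)^{3/2}$. This is Eq.~\eqref{eq:next}.

\end{document}
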